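\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the approximate Spielman--Teng theorem\\
for random combinatorial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be a uniformly random $n\times n$ matrix with entries in $\{0,1\}$ and all row sums equal to $n/2$. Jain proved that its least singular value satisfies $\Pr(s_n(Q_n)\le\eta)\lesssim\eta n^2$ for $\eta\ge2^{-n^{0.0001}}$. We give a short, elementary proof of the stronger bound $\eta n^{3/2}+e^{-cn}$ for all $\eta\ge0$. The idea is that the \emph{shortest} lattice vector nearly annihilated by a matrix is automatically anti-concentrated, so that a union bound needs only the number of lattice points in a ball. Half a page more recovers Tran's optimal bound $\eta\sqrt n+e^{-cn}$.
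\end{abstract}

\section{Introduction}

The \emph{least singular value} of a real $n\times n$ matrix $M$ is $s_n(M):=\min_{|x|=1}|Mx|$, where $|\cdot|$ is the Euclidean norm. For independent standard Gaussian entries, Edelman \cite{Ed} showed that $\Pr(s_n(M)\le\eta)\le\eta\sqrt n$. Spielman and Teng \cite{ST} conjectured the same for random signs, with an exponentially small additive error. Rudelson and Vershynin \cite{RV08} proved this up to a constant factor, using an arithmetic invariant of vectors called the least common denominator (LCD).

\medskip
\noindent\textbf{Random matrices with fixed row sums:}
For even $n$, let $Q_n$ be the $n\times n$ matrix whose rows $R_1,\dots,R_n$ are independent and uniform among the $\{0,1\}$-vectors with exactly $n/2$ ones. Its singularity probability was studied by Nguyen \cite{Ng} and by Ferber, Jain, Luh and Samotij \cite{FJLS}. Improving on Nguyen and Vu \cite{NV}, Jain \cite{Jain} obtained the `approximate Spielman--Teng theorem'
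\begin{equation}\label{eq:jain}
\Pr(s_n(Q_n)\le\eta)\lesssim\eta n^2\qquad\text{for all }\eta\ge2^{-n^{0.0001}}.
\end{equation}
Tran \cite{Tran} then proved the bound $\eta\sqrt n+e^{-cn}$ by means of a combinatorial LCD, and Jain, Sah and Sawhney \cite{JSS} determined the sharp exponential rate. Recent work on this model and its variants, such as \cite{SYY,Yu}, builds on Tran's method.

\subsection{Our results}
The purpose of this note is to give a simple proof of \eqref{eq:jain}, in the following stronger form.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all even $n$ and all $\eta\ge0$,
\[
\Pr(s_n(Q_n)\le\eta)\lesssim\eta n^{3/2}+e^{-cn}.
\]
\end{theorem}

This implies \eqref{eq:jain}, because $e^{-cn}\lesssim2^{-n^{0.0001}}$. The proof also covers random sign matrices, the other model treated in \cite{Jain}; see Remark~\ref{rem:signs}. A factor of $n$ is lost in its last line, and a standard argument restores it.

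\begin{theorem}[Tran \cite{Tran}]\label{thm:sharp}
Theorem~\ref{thm:main} holds with $\sqrt n$ in place of $n^{3/2}$.
\end{theorem}

\subsection{Discussion}
Both statements are known, and our contribution is the proof. For Theorem~\ref{thm:main}, we quote nothing beyond Stirling's formula and the textbook net bound for an operator norm.

Several ingredients come from earlier work. Passing to integer vectors, taking a union bound over their integer images, and restricting the operator norm to vectors of sum zero are ideas from \cite{Jain}. The reduction to distances between rows, and the control of concentration by the distance from dilates of a vector to a lattice, are due to Rudelson and Vershynin \cite{RV08,RV09}. Our shortest vector is a discrete relative of their LCD, and our union bound has the same balance of entropy and probability as theirs. The new point is to minimize over the lattice vectors that the \emph{matrix} nearly annihilates, in a lattice adapted to the row sums. This replaces both the counting theorem in \cite{Jain} and the decomposition of the sphere in \cite{Tran}.

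\medskip
\noindent\textbf{Organization:}
Section~\ref{sec:outline} explains the argument, and Section~\ref{sec:tools} proves three routine lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sharp}, which is not needed for \eqref{eq:jain}, proves Theorem~\ref{thm:sharp}.

\medskip
\noindent\textbf{Notation:}
The constants implied by $\lesssim$ and $O(\cdot)$ are absolute, as is $c>0$, which may change from line to line. We may and do assume that $n$ is large. We write $\|\cdot\|$ for the operator norm, $\one$ for the all-ones vector, and $R$ for a random vector distributed as a row of $Q_n$. Let $P$ be the orthogonal projection onto $H:=\one^\perp$, and put
\[
\Lambda:=P\Z^n,\qquad
\LL(x):=\sup_{a\in\R}\Pr\big(|\langle R,x\rangle-a|\le1\big).
\]
Finally, $B$ is the $(n-2)\times n$ matrix with rows
\[
R_1-R_2,\quad R_2-R_3,\quad\dots,\quad R_{n-2}-R_{n-1}.
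\]
It is independent of $R_n$. Its rows are integer vectors in $H$, so $BP=B$ and $B\Lambda\subseteq\Z^{n-2}$.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{The approaches of Jain and Tran}
The difficulty is to exclude approximate null vectors $x$ for which $\langle R,x\rangle$ is unusually concentrated. Jain rounds them to integer vectors and sorts these by their additive structure modulo a prime. The classes are handled by Hal\'asz's inequality, the counting theorem of \cite{FJLS}, and expansion properties of random matchings, with hypercontractivity used for almost-constant vectors. Tran separates off the almost-constant vectors, sorts the rest of the sphere by an LCD defined in $\R^{\binom n2}$, and constructs nets for the pieces. His small ball estimate rests on an inequality of Roos for combinatorial statistics.

\subsection{Our approach}
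Working with $B$ and $\Lambda$ removes the large mean of $Q_n$ and preserves integrality. Call $w\in\Lambda$ bad if $Bw$ is small, and consider a shortest bad $w$. If $|s|\le1/2$, then $B(sw)$ is at most half as long as $Bw$. A non-zero lattice point very close to $sw$ would therefore be a shorter bad vector. Hence there is no such point, and Fourier inversion gives $\LL(w)\lesssim1/|w|$.

This suffices for a union bound. For $\ell\gtrsim\sqrt n$, there are $O(\ell/\sqrt n)^n$ lattice vectors $w$ of length $\ell$. There are $O(\delta\sqrt n)^n$ possible images $Bw$ of length at most $\delta n$, and each is attained with probability $O(1/\ell)^{n-2}$. The product is $\ell^2\,O(\delta)^n$, which for small $\delta$ is negligible until $\ell$ is exponentially large. Once bad vectors are excluded, the same rounding argument shows that a normal to $R_1,\dots,R_{n-1}$ is anti-concentrated.

\section{Tools and auxiliary results}\label{sec:tools}

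\subsection{Anti-concentration and the distance to the lattice}
The first lemma combines Esseen's inequality \cite{Es} with the Erd\H{o}s--R\'enyi formula for sampling without replacement \cite{ER}. We derive both.

\begin{lemma}\label{lem:fourier}
For every $x\in H$,
\[
\LL(x)\lesssim\int_{-1/2}^{1/2}\exp\big(-\dist(sx,\Lambda)^2\big)\,ds.
\]
\end{lemma}

\begin{proof}
Let $\phi(y):=\E e^{2\pi i\langle R,y\rangle}$. The function
\[
F(u):=2\int_{-1/2}^{1/2}(1-2|s|)e^{2\pi isu}\,ds=\Big(\frac{\sin(\pi u/2)}{\pi u/2}\Big)^2
\]
is non-negative, and is at least $4/\pi^2$ on $[-1,1]$. Hence
$\LL(x)\lesssim\sup_a\E F(\langle R,x\rangle-a)\lesssim\int_{-1/2}^{1/2}|\phi(sx)|\,ds$, and it remains to show that
\begin{equation}\label{eq:phi}
|\phi(y)|\lesssim\exp\big(-\dist(y,\Lambda)^2\big)\qquad(y\in H).
\end{equation}
Let $D(t):=\dist(y+t\one,\Z^n)$, let $t_0$ minimize this $1$-periodic function, and let $J:=[t_0-\frac12,t_0+\frac12]$. Expanding the product shows that
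\[
\phi(y)=\binom n{n/2}^{-1}\int_Je^{-\pi int}\prod_{j=1}^n\big(1+e^{2\pi i(y_j+t)}\big)\,dt.
\]
Since $\binom n{n/2}\gtrsim2^n/\sqrt n$ and $|\cos\pi u|\le e^{-\sin^2(\pi u)/2}\le e^{-2\dist(u,\Z)^2}$, we obtain
\[
|\phi(y)|\lesssim\sqrt n\int_Je^{-2D(t)^2}\,dt.
\]
Applying $P$ gives $D(t)\ge\dist(y,\Lambda)$. Also, for $t\in J$,
\[
\sqrt n\,|t-t_0|=\dist\big((t-t_0)\one,\Z^n\big)\le D(t)+D(t_0)\le2D(t).
\]
Thus $2D(t)^2\ge\dist(y,\Lambda)^2+n(t-t_0)^2/4$, and integrating gives \eqref{eq:phi}.
\end{proof}

\subsection{The operator norm and the image of a fixed vector}
Estimates of the following kind also appear in \cite{Jain,Tran}.

\begin{lemma}\label{lem:norm}
Let $c_0:=1/2560$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-n}$, we have $\|Q_nP\|\le6\sqrt n$ and $\|B\|\le12\sqrt n$.
\item[(b)] For each non-zero $x\in H$, we have $\Pr\big(|Bx|\le\sqrt n\,|x|/6\big)\le e^{-c_0n}$.
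\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{FJLS}, generate $R$ by choosing a uniform perfect matching of the coordinates, and letting a fair coin place one $1$ in each pair. For $x\in H$, this gives $\langle R,x\rangle=\sum_{\{j,k\}}\pm(x_j-x_k)/2$, with independent signs. The average of $(x_j-x_k)^2$ over all $j\ne k$ is $2|x|^2/(n-1)$, and its sum over any matching is at most $2|x|^2$. Using $\cosh u\le e^{u^2/2}$, we get
\begin{equation}\label{eq:moments}
\E\langle R,x\rangle=0,\qquad
\E\langle R,x\rangle^2\ge|x|^2/4,\qquad
\E e^{\langle R,x\rangle}\le e^{|x|^2/4}\qquad(x\in H).
\end{equation}

(a) For unit vectors $x,y\in\R^n$, \eqref{eq:moments} gives $\E e^{\lambda\langle Q_nPx,y\rangle}\le e^{\lambda^2/4}$ for all $\lambda$. Hence $\langle Q_nPx,y\rangle\ge3\sqrt n$ with probability at most $e^{-9n}$. The unit sphere has a $1/4$-net $N$ of size at most $9^n$, and $\|A\|\le2\max_{x,y\in N}\langle Ax,y\rangle$ for every $n\times n$ matrix $A$ \cite[Sections 4.2 and 4.4]{Ver}. Since $81^ne^{-9n}\le e^{-n}$, the first bound follows. It implies the second, because $B=BP$ is a difference of two submatrices of $Q_nP$.

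(b) Let $|x|=1$. The odd-numbered coordinates of $Bx$ are $m:=n/2-1\ge n/4$ independent copies of $Y:=\langle R_1-R_2,x\rangle$. By \eqref{eq:moments}, $\E Y^2\ge1/2$ and $\E Y^4\le24\,\E\cosh Y\le40$. So, for $\lambda=1/80$,
\[
\E e^{-\lambda Y^2}\le1-\lambda/2+20\lambda^2\le e^{-\lambda/4}.
\]
Markov's inequality gives $\Pr(|Bx|^2\le m/8)\le e^{-\lambda m/8}\le e^{-c_0n}$, and $m/8\ge n/36$.
\end{proof}

\subsection{Counting lattice points}

\begin{lemma}\label{lem:count}
For $r>0$, the closed ball of radius $r\sqrt n$ about the origin contains at most $(1+8r)^n$ points of $\Z^n$ and at most $(1+16r)^n$ points of $\Lambda$.
\end{lemma}

\begin{proof}
Give $z\in\Z^n$ the weight $(1+1/r)^{-\sum_j|z_j|}$. The total weight is $(1+2r)^n$. An integer point of the ball has $\sum_j|z_j|\le\min\{\sqrt n\,|z|,|z|^2\}\le n\min\{r,r^2\}$, so its weight is at least $e^{-n\min\{1,r\}}$. The first claim follows from $e^{\min\{1,r\}}(1+2r)\le1+8r$, which is clear for $r\ge1$ and holds on $[0,1]$ by convexity.

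Each $w\in\Lambda$ can be written as $w=Pz=z-a\one$ with $z\in\Z^n$. Shifting $z$ by an integer multiple of $\one$, we may take $|a|\le1/2$. Then $|z_j|\le2|z_j-a|$ for all $j$, so $|z|\le2|w|$. This gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Given a parameter $\alpha>0$, put $T:=\exp\big((\alpha/288)^2\big)$. Call a non-zero vector $w\in\Lambda$ \emph{bad} if
\[
|Bw|\le\frac{\sqrt n}6\min\{|w|,\alpha\}.
\]
We deduce the theorem from two propositions. The first is deterministic.

\begin{proposition}\label{prop:round}
There is an absolute constant $C_0\ge1$, independent of $\alpha$, with the following property. Fix a realization of $B$ with $\|B\|\le12\sqrt n$, and let $x\in H$ satisfy
\[
0<|x|\le T\qquad\text{and}\qquad|Bx|\le\frac{\sqrt n}6\min\{|x|/2,\alpha\}.
\]
If no bad vector is strictly shorter than $x$, then $\LL(x)\le C_0/|x|$.
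\end{proposition}

\begin{proposition}\label{prop:nobad}
Let $\beta:=c_0/32$, $\delta:=\beta/(100C_0)$ and $\alpha:=\delta\sqrt n$. With probability $1-O(e^{-cn})$, we have $\|B\|\le12\sqrt n$ and there is no bad vector of length at most $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha=\delta\sqrt n$, so that $T\ge e^{cn}$. Let $d_i$ be the distance from $R_i$ to the span of the other rows. Condition on rows $R_1,\dots,R_{n-1}$ for which the event in Proposition~\ref{prop:nobad} holds, and choose a unit vector $v$ orthogonal to all of them. Then $BPv=Bv=0$. Moreover,
\[
|\langle v,\one\rangle|=|\langle v,\one-R_1\rangle|\le\sqrt{n/2},
\]
so $1/\sqrt2\le|Pv|\le1$. For $\varepsilon\ge1/T$, Proposition~\ref{prop:round} therefore gives $\LL(Pv/\varepsilon)\le\sqrt2C_0\varepsilon$. This bounds the conditional probability that $d_n\le\varepsilon$, since
\[
d_n\ge|\langle R_n,v\rangle|=\big|\langle R_n,Pv\rangle+\tfrac12\langle v,\one\rangle\big|.
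\]
By monotonicity in $\varepsilon$ and symmetry between the rows, we conclude that
\begin{equation}\label{eq:dist}
\Pr(d_i\le\varepsilon)\lesssim\varepsilon+e^{-cn}\qquad\text{for all $i$ and all }\varepsilon\ge0.
\end{equation}
If $s_n(Q_n)\le\eta$, then some unit vector $y$ has $|\sum_iy_iR_i|=|Q_n^Ty|\le\eta$, and hence
\begin{equation}\label{eq:y}
|y_i|\,d_i\le\eta\qquad\text{for all }i.
\end{equation}
Some $|y_i|$ is at least $1/\sqrt n$, so some $d_i$ is at most $\eta\sqrt n$. Summing \eqref{eq:dist} over $i$ finishes the proof.
\end{proof}

\subsection{Rounding to a shorter lattice vector}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $0<|s|\le1/2$ and $\mu:=\min\{|sx|,\alpha\}$. The hypothesis on $Bx$ gives $|B(sx)|\le\sqrt n\,\mu/12$. Suppose that some $w\in\Lambda$ has $|w-sx|\le\mu/288$. Then $0<\frac34|sx|\le|w|\le\frac54|sx|<|x|$, and
\[
|Bw|\le\frac{\sqrt n\,\mu}{12}+12\sqrt n\cdot\frac\mu{288}
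=\frac{\sqrt n}6\cdot\frac{3\mu}4
\le\frac{\sqrt n}6\min\{|w|,\alpha\}.
\]
So $w$ is bad and strictly shorter than $x$, a contradiction. Therefore $\dist(sx,\Lambda)\ge\min\{|sx|,\alpha\}/288$ whenever $|s|\le1/2$, and Lemma~\ref{lem:fourier} gives
\[
\LL(x)\lesssim\int_{\R}e^{-(s|x|/288)^2}\,ds+\frac1T\lesssim\frac1{|x|}.\qedhere
\]
\end{proof}

\subsection{Dealing with the shortest bad vector}

\begin{proof}[Proof of Proposition~\ref{prop:nobad}]
By Lemmas~\ref{lem:norm}(b) and~\ref{lem:count}, a bad vector of length at most $\beta\sqrt n$ exists with probability at most
\[
(1+16\beta)^ne^{-c_0n}\le e^{-c_0n/2}.
\]
In view of Lemma~\ref{lem:norm}(a), it remains to treat the event that $\|B\|\le12\sqrt n$ and a shortest bad vector $w$ has $\beta\sqrt n<|w|\le T$. On this event $|w|/2\ge\alpha$, so Proposition~\ref{prop:round} applies with $x=w$. Thus $w$ belongs to the \emph{non-random} set
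\[
W:=\big\{w\in\Lambda:\ \beta\sqrt n<|w|\le T,\ \ \LL(w)\le C_0/|w|\big\}.
\]

Fix $w\in W$ and put $\ell:=|w|$. If $w$ is bad, then $Bw$ is an integer vector of length at most $\alpha\sqrt n/6$. By Lemma~\ref{lem:count}, there are at most $(1+8\alpha/6)^n\le(2\delta\sqrt n)^n$ such vectors $z$. Given $R_1$, the equation $Bw=z$ prescribes the values of the $n-2$ independent variables $\langle R_2,w\rangle,\dots,\langle R_{n-1},w\rangle$. Hence
\[
\Pr(w\text{ is bad})\le(2\delta\sqrt n)^n(C_0/\ell)^{n-2}.
\]
By Lemma~\ref{lem:count} again, $W$ has at most $(1+16\ell/\sqrt n)^n\le\big(17\ell/(\beta\sqrt n)\big)^n$ elements of length $\ell$. The probability that one of them is bad is therefore at most
\[
\Big(\frac{17\ell}{\beta\sqrt n}\Big)^n(2\delta\sqrt n)^n\Big(\frac{C_0}\ell\Big)^{n-2}
\le\ell^2\Big(\frac{34C_0\delta}\beta\Big)^n\le T^2e^{-n}.
\]
Finally, $n|Pz|^2=n|z|^2-\langle z,\one\rangle^2$ is an integer for $z\in\Z^n$, so at most $nT^2$ lengths occur in $W$. The total probability is at most $nT^4e^{-n}\le ne^{-n/2}$.
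\end{proof}

\begin{remark}\label{rem:signs}
Let $M_n$ have independent uniform $\pm1$ entries. Replace $Q_n$ by $M_n/2$, and take $H=\R^n$, $P=I$ and $\Lambda=\Z^n$. Then $B$ is still an integer matrix, \eqref{eq:phi} follows from $\phi(y)=\prod_j\cos\pi y_j$, and \eqref{eq:moments} and the bound on $|Pv|$ are immediate. With $d_n\ge|\langle R_n,v\rangle|$, the rest of the proof is unchanged. So Theorem~\ref{thm:main} holds for $M_n$, which gives \cite[Theorem 1.1]{Jain}.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Following \cite{RV08}, we show that the vector $y$ in \eqref{eq:y} has linearly many coordinates of size $\gtrsim1/\sqrt n$. We use a form of the Hanson--Wright inequality \cite[Theorem 2.1]{RV13}: if $A$ is a fixed matrix with Hilbert--Schmidt norm $\|A\|_{\mathrm{HS}}$, and $\xi$ is a vector of independent uniform signs, then
\[
\Pr\Big(\big||A\xi|-\|A\|_{\mathrm{HS}}\big|>u\Big)\le2\exp\big(-cu^2/\|A\|^2\big)\qquad(u\ge0).
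\]
(This inequality is also applied to signs along a matching in \cite{SYY}.)

Let $G:=PQ_n^T$, fix a unit vector $x$, and condition on the matchings that generate the rows. Then $Gx=A\xi$, where $A$ has a column $x_i(e_j-e_k)/2$ for each $i$ and each pair $\{j,k\}$ of the $i$th matching, and $e_1,\dots,e_n$ is the standard basis. Here $\|A\|_{\mathrm{HS}}=\sqrt n/2$. Also $\|A\|\le1$, since
\[
|A^Tb|^2=\sum_ix_i^2\sum_{\{j,k\}}(b_j-b_k)^2/4\le|b|^2/2\qquad(b\in\R^n).
\]
Hence $\Pr(|Gx|<\sqrt n/4)\le2e^{-c_1n}$ for an absolute constant $c_1>0$. Put $t:=c_1\sqrt n/16$. By Lemmas~\ref{lem:norm}(a) and~\ref{lem:count}, with probability $1-O(e^{-cn})$,
\begin{equation}\label{eq:G}
\|G\|\le6\sqrt n\qquad\text{and}\qquad
|Gz|\ge\sqrt n\,|z|/4\quad\text{for all $z\in\Z^n$ with $|z|\le t$}.
\end{equation}

We may assume that $\eta\le1$. Suppose that \eqref{eq:G} holds and $s_n(Q_n)\le\eta$, and take $y$ as in \eqref{eq:y}. Round each coordinate of $ty$ towards zero to obtain $z\in\Z^n$, and let $h:=|ty-z|$. Then $t-h\le|z|\le t$, so
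\[
\frac{\sqrt n}4(t-h)\le|Gz|\le t+6\sqrt n\,h.
\]
For large $n$, this forces $h\ge t/30$. If $k$ coordinates of $y$ satisfy $|y_i|\ge1/(60\sqrt n)$, then
\[
\frac{t^2}{900}\le h^2\le\sum_i\min\{1,t^2y_i^2\}\le k+\frac{t^2}{3600}.
\]
Thus $k\ge t^2/1200\gtrsim n$, and by \eqref{eq:y} each of these $k$ indices has $d_i\le60\eta\sqrt n$. Markov's inequality and \eqref{eq:dist} now give
\[
\Pr(s_n(Q_n)\le\eta)\lesssim e^{-cn}+\frac1n\sum_{i=1}^n\Pr\big(d_i\le60\eta\sqrt n\big)\lesssim\eta\sqrt n+e^{-cn},
\]
as required.\qed

\end{document}
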